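\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}

\newcommand{\vv}{\textup{\textsf{v}}}
\newcommand{\cost}{\operatorname{cost}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Sharp Duchet--Meyniel Bound for Graphs\\ with No Induced Eight-Vertex Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1982, Duchet and Meyniel proved that a graph with independence number $\alpha$ and no $K_{h+1}$ minor has at most $(2\alpha-1)h$ vertices. Hadwiger's Conjecture would have given $\alpha h$. The recent counterexamples to that conjecture show that a factor of $\frac32$ must be lost, and it is conjectured that this factor suffices. We prove that it suffices for graphs with no induced path on eight vertices: such a graph has at most $\lfloor 3\alpha/2\rfloor h$ vertices. The coefficient of $h$ is best possible for every $\alpha$.

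More generally, for every $m\ge 2$, a graph with no induced path on $4m$ vertices has at most $\lfloor(2-\frac1m)\alpha\rfloor h$ vertices. This contains the theorems of Duchet and Meyniel and of Kawarabayashi and Song. The proof replaces connected dominating sets by connected sets whose non-neighbors induce disjoint cliques, and shows that each of these cliques costs only one vertex.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. The \emph{Hadwiger number} $h(G)$ of a graph $G$ is the largest $t$ for which $G$ has a $K_t$ minor. A graph is \emph{$P_\ell$-free} if it has no induced path on $\ell$ vertices. Further notation is given in Section~\ref{sub:not}.

Hadwiger~\cite{Had43} conjectured in 1943 that $\chi(G)\le h(G)$ for every graph $G$. Delcourt and Postle~\cite{DP} proved that $K_t$-minor-free graphs are $O(t\log\log t)$-colorable, and they reduced the existence of a linear bound to the case of small graphs. Using their reduction, Norin and Steiner~\cite{NS26} proved a linear bound in 2026. Norin~\cite{Nor26} then showed that $\chi(G)\le 3h(G)-2$; see Wood~\cite{Wood26} for a refinement.

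The conjecture itself is false. OpenAI~\cite{OAI26} found counterexamples with independence number two, and Ryan~\cite{Ryan26} adapted them so that $\chi(G)/h(G)$ approaches $\frac32$. The main question is now whether this is the worst case. The following conjecture is the graph case of a conjecture of Steiner, in the form without rounding proposed by Wood.

\begin{conj}[\cite{Ste24,Wood26}]\label{c:chi}
Every graph $G$ satisfies $\chi(G)\le \frac32 h(G)$.
\end{conj}

Since $\vv(G)\le \alpha(G)\chi(G)$, Conjecture~\ref{c:chi} implies the following statement, which is also open.

\begin{conj}\label{c:alpha}
Every graph $G$ satisfies $\vv(G)\le \frac32\alpha(G)h(G)$.
\end{conj}

The classical result in this direction is the next theorem. It is the input that Delcourt and Postle used to color small graphs.

\begin{thm}[Duchet and Meyniel~\cite{DM82}]\label{t:DM}
Every non-empty graph $G$ satisfies $\vv(G)\le (2\alpha(G)-1)h(G)$.
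\end{thm}

Kawarabayashi, Plummer and Toft~\cite{KPT05} proved that $\vv(G)\le 4h(G)$ when $\alpha(G)=3$. Kawarabayashi and Song~\cite{KS07} proved that $\vv(G)\le(2\alpha(G)-2)h(G)$ whenever $\alpha(G)\ge3$. Fox~\cite{Fox10} lowered the leading constant $2$, and Balogh and Kostochka~\cite{BK11} brought it down to about $1.948$. The constant $\frac32$ is known for claw-free graphs, where Chudnovsky and Fradkin~\cite{CF10} proved Conjecture~\ref{c:chi}. See~\cite{KWY26} for a recent account.

Our main result is that Conjecture~\ref{c:alpha} holds, with rounding, for $P_8$-free graphs.

\begin{thm}\label{t:main}
If $G$ is a $P_8$-free graph, then
$$\vv(G)\le \left\lfloor \frac{3\alpha(G)}{2}\right\rfloor h(G).$$
\end{thm}

The class of $P_8$-free graphs contains every graph with independence number at most three, and so it contains the counterexamples of~\cite{OAI26,Ryan26}. In Section~\ref{s:tight} we deduce that the coefficient in Theorem~\ref{t:main} cannot be lowered for any value of $\alpha(G)$.

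Theorem~\ref{t:main} is the case $m=2$ of the following result.

\begin{thm}\label{t:tech}
Let $m\ge 2$ be an integer. If $G$ is a $P_{4m}$-free graph, then
$$\vv(G)\le \left\lfloor \left(2-\frac1m\right)\alpha(G)\right\rfloor h(G).$$
\end{thm}

We record two consequences. The first is that the bounds of Duchet and Meyniel and of Kawarabayashi and Song are special cases.

\begin{cor}[\cite{DM82,KPT05,KS07}]\label{cor:KS}
If $\alpha(G)=2$, then $\vv(G)\le 3h(G)$. If $\alpha(G)\ge3$, then $\vv(G)\le(2\alpha(G)-2)h(G)$.
\end{cor}
\begin{proof}
Let $\alpha:=\alpha(G)$ and $m:=\lfloor\alpha/2\rfloor+1$. As $2m>\alpha$, the graph $G$ is $P_{4m}$-free. Now apply Theorem~\ref{t:tech}, noting that $\alpha/m=1$ if $\alpha=2$ and that $\alpha/m>1$ if $\alpha\ge3$.
\end{proof}

The second concerns the \emph{Hall ratio} $\rho(G)$, which is the maximum of $\vv(H)/\alpha(H)$ over the non-empty induced subgraphs $H$ of $G$.

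\begin{cor}\label{cor:Hall}
If $G$ is a non-empty $P_8$-free graph with no $K_t$ minor, then $\rho(G)\le\frac32(t-1)$. If $G$ is also vertex-transitive, then its fractional chromatic number is at most $\frac32(t-1)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:main} to each induced subgraph. For the second statement, a vertex-transitive graph has fractional chromatic number $\vv(G)/\alpha(G)$.
\end{proof}

These results fall short of Conjectures~\ref{c:chi} and~\ref{c:alpha} in two ways. They bound the Hall ratio and not the chromatic number. They also do not improve the leading constant for unrestricted graphs, since the constant in Theorem~\ref{t:tech} is smaller than that of Balogh and Kostochka only for $m\le 19$.

\subsection{Notation}\label{sub:not}

We write $\vv(G)$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the number of vertices, independence number, clique number and chromatic number of $G$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]:=X\cup N(X)$. We use the same notation for a vertex or a subgraph in place of $X$. If $H$ is a subgraph of $G$, then $H\setminus X$ is obtained from $H$ by deleting $X\cap V(H)$.

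Two vertex sets or subgraphs are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{$K_t$ model} is a family of $t$ disjoint non-empty vertex sets, each inducing a connected subgraph, with an edge between every two of them. Thus $h(G)$ is the largest $t$ such that $G$ has a $K_t$ model. Connected graphs are non-empty, and a single vertex counts as a complete graph.

\section{Outline of Proof}\label{s:outline}

Duchet and Meyniel find, in each connected graph $G$, a connected dominating set with at most $2\alpha(G)-1$ vertices. They delete it and repeat in each remaining component. The sets deleted along one branch of this recursion form a complete model, and so the recursion has depth at most $h(G)$.

We use the same recursion with sets that need not be dominating.

\begin{definition}
A \emph{sweep} of a graph $G$ is a set $X\subseteq V(G)$ such that $G[X]$ is connected and not complete, and every component of $G\setminus N[X]$ is complete. The \emph{cost} of the sweep is $|X|$ plus the number of components of $G\setminus N[X]$.
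\end{definition}

The two conditions are designed to work together. A later sweep is connected and not complete, so it cannot lie among the non-neighbors of an earlier sweep. Hence the sweeps along a branch still form a complete model. The recursion stops at complete graphs, whose vertices may be missed by earlier sweeps. The second term of the cost pays for these misses. This gives the following lemma, which makes no assumption about induced paths.

\begin{lem}\label{l:count}
Let $c\ge1$ be a real number and let $G$ be a graph. If every connected non-complete induced subgraph $C$ of $G$ has a sweep of cost at most $c\cdot\alpha(C)$, then $\vv(G)\le\lfloor c\cdot\alpha(G)\rfloor\, h(G)$.
\end{lem}

Treating a clique separately from the larger branch sets goes back to~\cite{PST03,KPT05}. In Lemma~\ref{l:count} there may be many such cliques, and each sweep may miss different ones.

It remains to find cheap sweeps.

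\begin{thm}\label{t:sweep}
Let $m\ge2$ be an integer. Every connected non-complete $P_{4m}$-free graph $G$ has a sweep of cost at most $(2-\frac1m)\alpha(G)$.
\end{thm}

Theorem~\ref{t:tech} follows at once from Lemma~\ref{l:count} and Theorem~\ref{t:sweep}, because induced subgraphs of $P_{4m}$-free graphs are $P_{4m}$-free.

To prove Theorem~\ref{t:sweep}, we grow a connected set while staying within a budget. We use the path argument of Gy\'arf\'as~\cite{Gya87} twice. The first use shows that growth into a component fails only if every entrance to that component starts a long induced path inside it. The second use builds an induced path towards such a component.

\subsection{Outline of Paper}

Lemma~\ref{l:count} is proved in Section~\ref{s:count}. Section~\ref{s:enter} contains the growth step, and Section~\ref{s:sweep} contains the proof of Theorem~\ref{t:sweep}. Section~\ref{s:tight} shows that Theorem~\ref{t:main} is sharp.

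\section{Building a Minor from Sweeps}\label{s:count}

\begin{proof}[Proof of Lemma~\ref{l:count}]
We may assume that $G$ is non-empty. Let $h:=h(G)$. We construct a rooted forest whose nodes are connected induced subgraphs of $G$. The roots are the components of $G$. A complete node has no children. For a non-complete node $C$, choose a sweep $X_C$ of $C$ of cost at most $c\cdot\alpha(C)$, and let the children of $C$ be the components of $C\setminus X_C$. Write $k_C$ for the number of components of $C\setminus N[X_C]$.

Let $\mathcal C$ be the set of non-complete nodes and $\mathcal K$ the set of complete nodes. The sets $X_C$ for $C\in\mathcal C$ and the sets $V(K)$ for $K\in\mathcal K$ partition $V(G)$. Two distinct nodes are anticomplete unless one is an ancestor of the other. Let $d(\cdot)$ denote the number of proper ancestors of a node.

\begin{claim}\label{cl:touch}
If $C,C'\in\mathcal C$ and $C$ is a proper ancestor of $C'$, then an edge joins $X_C$ and $X_{C'}$.
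\end{claim}
\begin{proof}
Otherwise $X_{C'}\subseteq V(C)\setminus N[X_C]$. Since $G[X_{C'}]$ is connected, it lies in one component of $C\setminus N[X_C]$. That component is complete and $G[X_{C'}]$ is not, a contradiction.
\end{proof}

By Claim~\ref{cl:touch}, the sweeps of a node $C\in\mathcal C$ and of its proper ancestors form a $K_{d(C)+1}$ model. Hence $d(C)\le h-1$ for all $C\in\mathcal C$, and so $d(K)\le h$ for all $K\in\mathcal K$.

Say that $C\in\mathcal C$ \emph{misses} $K\in\mathcal K$ if $C$ is an ancestor of $K$ and some vertex of $K$ has no neighbor in $X_C$. Let $\mu(K)$ be the number of nodes that miss $K$. Take the sweeps of the proper ancestors of $K$ that do not miss $K$, and add each vertex of $K$ as a singleton. These sets form a complete model. Therefore
\begin{equation}\label{e:leaf}
\vv(K)\le h-d(K)+\mu(K).
\end{equation}

Every node missed by $C$ meets a component of $C\setminus N[X_C]$. These components are complete and the members of $\mathcal K$ are pairwise anticomplete, so each component meets at most one member of $\mathcal K$. Thus $C$ misses at most $k_C$ nodes, and $\sum_{K\in\mathcal K}\mu(K)\le\sum_{C\in\mathcal C}k_C$. Together with~\eqref{e:leaf}, this gives
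$$\vv(G)=\sum_{C\in\mathcal C}|X_C|+\sum_{K\in\mathcal K}\vv(K)\le\sum_{C\in\mathcal C}\big(|X_C|+k_C\big)+\sum_{K\in\mathcal K}\big(h-d(K)\big).$$

For $0\le i\le h-1$, let $\mathcal C_i:=\{C\in\mathcal C:d(C)=i\}$ and $\mathcal K_i:=\{K\in\mathcal K:d(K)\le i\}$, and put
$$b_i:=|\mathcal K_i|+\sum_{C\in\mathcal C_i}\big(|X_C|+k_C\big).$$
Each $K\in\mathcal K$ lies in exactly $h-d(K)$ of the sets $\mathcal K_i$. So the previous inequality says that $\vv(G)\le\sum_{i=0}^{h-1}b_i$. No member of $\mathcal C_i\cup\mathcal K_i$ is a proper ancestor of another, so its members are pairwise anticomplete. Since $c\ge1$, it follows that
$$b_i\le c\left(|\mathcal K_i|+\sum_{C\in\mathcal C_i}\alpha(C)\right)\le c\cdot\alpha(G).$$
Each $b_i$ is an integer, so $b_i\le\lfloor c\cdot\alpha(G)\rfloor$. Summing over $i$ proves the lemma.
\end{proof}

\section{Entering a Component}\label{s:enter}

In this section and the next, we fix an integer $m\ge2$ and put $c:=2-\frac1m$. We first extend the notion of cost to sets that are not yet sweeps.

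\begin{definition}
The \emph{price} $p(D)$ of a connected graph $D$ is $1$ if $D$ is complete, and is $c\cdot\alpha(D)$ otherwise. The price of an arbitrary graph is the sum of the prices of its components. For $X\subseteq V(G)$, let
$$\cost(X):=|X|+p(G\setminus N[X]).$$
\end{definition}

For a sweep this agrees with the earlier definition. We need three properties of the price of a graph $H$.
\begin{itemize}
\item[(P1)] $p(H)\le c\cdot\alpha(H)$.
\item[(P2)] If $H$ has a complete component, then $p(H)\le c\cdot\alpha(H)-(c-1)$.
\item[(P3)] If $H'$ is an induced subgraph of $H$, then $p(H')\le p(H)$.
\end{itemize}
Properties (P1) and (P2) hold because $\alpha$ is additive over components and $c\ge1$. For (P3) we may assume that $H$ is connected. If $H$ is complete, then $p(H')\le1$. Otherwise $p(H')\le c\cdot\alpha(H')\le p(H)$ by (P1).

The next lemma says that a non-complete component can be entered at no net cost, unless the entrance starts a long induced path.

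\begin{lem}\label{l:enter}
Let $D$ be a connected non-complete induced subgraph of a graph $G$, and let $u\in N(D)$. Suppose that $G[V(D)\cup\{u\}]$ has no induced path on $2m+1$ vertices with end $u$. Then there is a set $Z\subseteq V(D)\cup\{u\}$ such that $u\in Z$, the graph $G[Z]$ is connected, and
$$|Z|+p(D\setminus N[Z])\le c\cdot\alpha(D).$$
\end{lem}
\begin{proof}
Let $z_1:=u$ and $D_0:=D$. Suppose that we have defined a connected non-complete induced subgraph $D_{i-1}$ and a vertex $z_i\in N(D_{i-1})$. If $D_{i-1}\setminus N(z_i)$ has no non-complete component, stop. Otherwise let $D_i$ be such a component. Since $D_{i-1}$ is connected and contains a neighbor of $z_i$, some vertex $z_{i+1}\in V(D_{i-1})\cap N(z_i)$ has a neighbor in $D_i$. Continue with $D_i$ and $z_{i+1}$.

The graphs $D_i$ strictly decrease, so the process stops, say at $z_j$. Put
$$Z:=\{z_1,\ldots,z_j\},\qquad R:=D_{j-1},\qquad R':=R\setminus N(z_j),\qquad s:=\left\lfloor\frac{j-1}{2}\right\rfloor.$$
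By induction, $D_i$ is a component of $D\setminus N[\{z_1,\ldots,z_i\}]$ for each $i\le j-1$. As $z_{i+1}\in V(D_{i-1})$, the path $z_1\ldots z_j$ is induced. Note that $\alpha(R)\ge2$ and that every component of $R'$ is complete.

Let $H:=D\setminus N[\{z_1,\ldots,z_{j-1}\}]$. The $s$ vertices $z_2,z_4,\ldots,z_{2s}$ form an independent set of $D$ that is anticomplete to $H$. So $\alpha(H)\le\alpha(D)-s$. Since $R$ is a component of $H$, the graph $D\setminus N[Z]$ is the disjoint union of $R'$ and an induced subgraph of $H\setminus V(R)$. By (P1),
\begin{equation}\label{e:price}
p(D\setminus N[Z])\le c\big(\alpha(D)-s-\alpha(R)\big)+p(R').
\end{equation}

First suppose that $R'$ is empty. Any neighbor of $z_j$ in $R$ extends $z_1\ldots z_j$ to an induced path on $j+1$ vertices. Hence $j\le2m-1$ and $s\le m-1$. It follows that
$$c(s+2)=2s+4-\frac{s+2}{m}\ge2s+2\ge j.$$
By~\eqref{e:price}, we obtain $|Z|+p(D\setminus N[Z])\le c\cdot\alpha(D)+j-c(s+2)\le c\cdot\alpha(D)$, as required.

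Now suppose that $R'$ is non-empty. Since $R$ is connected, some neighbor of $z_j$ in $R$ has a neighbor in $R'$. These two vertices extend $z_1\ldots z_j$ to an induced path on $j+2$ vertices. Hence $j\le2m-2$ and $s+2\le m$, which gives
\begin{equation}\label{e:slack}
c(s+2)\ge2s+3.
\end{equation}
If $j$ is odd, then $j=2s+1$. The price of $R'$ is its number of components, which is at most $\alpha(R)$. So~\eqref{e:price} and $\alpha(R)\ge2$ give
$$|Z|+p(D\setminus N[Z])\le 2s+1+c(\alpha(D)-s)-2(c-1)=c\cdot\alpha(D)+2s+3-c(s+2).$$
If $j$ is even, then $j=2s+2$. The $s+1$ vertices $z_2,z_4,\ldots,z_j$ form an independent set of $D$ that is anticomplete to $D\setminus N[Z]$. Moreover, $D\setminus N[Z]$ has a complete component, namely any component of $R'$. So (P2) gives
$$|Z|+p(D\setminus N[Z])\le 2s+2+c(\alpha(D)-s-1)-(c-1)=c\cdot\alpha(D)+2s+3-c(s+2).$$
In both cases the lemma follows from~\eqref{e:slack}.
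\end{proof}

\section{Finding a Cheap Sweep}\label{s:sweep}

\subsection{Proof Overview}

By Lemma~\ref{l:enter}, a connected set can be grown within budget until each non-complete component that it leaves undominated has a long induced path from every entrance. Two such obstacles cannot be anticomplete, since their paths would combine into a path that is too long. This holds even when the obstacles come from different starting sets. Hence all the obstacles point in one direction, and we can build an induced path that follows it. If no cheap sweep exists, this path reaches $2m$ vertices with an obstacle still ahead. That obstacle supplies $2m$ more vertices.

\subsection{Proof of Theorem~\ref{t:sweep}}

\begin{proof}[Proof of Theorem~\ref{t:sweep}]
Call $X\subseteq V(G)$ \emph{affordable} if $G[X]$ is connected and not complete, and $\cost(X)\le c\cdot\alpha(G)$. Suppose for a contradiction that no affordable set is a sweep.

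Call a connected induced subgraph $D$ of $G$ \emph{deep} if, for every $u\in N(D)$, the graph $G[V(D)\cup\{u\}]$ has an induced path on $2m+1$ vertices with end $u$.

\begin{claim}\label{cl:exists}
Every affordable set is anticomplete to some deep subgraph.
\end{claim}
\begin{proof}
It suffices to prove this for an inclusion-maximal affordable set $X$. Since $X$ is not a sweep, $G\setminus N[X]$ has a non-complete component $D$. We show that $D$ is deep.

If it is not, then Lemma~\ref{l:enter} applies to $D$ and some $u\in N(D)$. Let $Z$ be the resulting set. As $D$ is a component of $G\setminus N[X]$, we have $u\in N(X)$. Thus $X\cup Z$ properly contains $X$ and induces a connected non-complete graph. Let $H$ be the union of the components of $G\setminus N[X]$ other than $D$. By Lemma~\ref{l:enter} and (P3),
$$\cost(X\cup Z)=|X|+|Z|+p(D\setminus N[Z])+p(H\setminus N[Z])\le|X|+p(D)+p(H)=\cost(X).$$
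So $X\cup Z$ is affordable, contrary to the maximality of $X$.
\end{proof}

\begin{claim}\label{cl:bramble}
No two deep subgraphs are anticomplete.
\end{claim}
\begin{proof}
Suppose that $D$ and $D'$ are deep and anticomplete. As $G$ is connected, there is a shortest path from $V(D)$ to $V(D')$. Let $u_1,\ldots,u_r$ be its internal vertices in order, where $r\ge1$. They form an induced path in which only $u_1$ has a neighbor in $D$ and only $u_r$ has a neighbor in $D'$. By deepness, we can extend this path by $2m$ vertices of $D$ at $u_1$ and by $2m$ vertices of $D'$ at $u_r$. The result is an induced path on $4m+r$ vertices, a contradiction.
\end{proof}

Let $Y$ be a subset of an affordable set. By Claims~\ref{cl:exists} and~\ref{cl:bramble}, exactly one component of $G\setminus N[Y]$ contains a deep subgraph. Denote this component by $\beta(Y)$. By uniqueness, $\beta(Y)$ is a subgraph of $\beta(Y')$ whenever $Y'\subseteq Y$.

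\begin{claim}\label{cl:path}
If $2\le a\le m$, then the vertex set of every induced path on $2a-1$ vertices is affordable.
\end{claim}
\begin{proof}
Such a set $X$ induces a connected non-complete graph with an independent set of size $a$. Hence $\alpha(G\setminus N[X])\le\alpha(G)-a$. Since $ca=2a-\frac am\ge2a-1$, property (P1) gives $\cost(X)\le2a-1+c(\alpha(G)-a)\le c\cdot\alpha(G)$.
\end{proof}

For $j=2,\ldots,2m$, we now construct an induced path $z_1\ldots z_j$ such that $B_{j-1}:=\beta(\{z_1,\ldots,z_{j-1}\})$ is defined and $z_j\in N(B_{j-1})$.

Since $G$ is connected and not complete, it has an induced path on three vertices. Let $z_1$ be one of these vertices. By Claim~\ref{cl:path}, $B_1$ is defined. As $G$ is connected, we may choose $z_2\in N(B_1)$, and then $z_2$ is adjacent to $z_1$. This is the case $j=2$.

Suppose that $z_1\ldots z_j$ has been constructed, where $2\le j\le2m-1$. If $j$ is odd, then $\{z_1,\ldots,z_j\}$ is affordable by Claim~\ref{cl:path}. If $j$ is even, then adding a neighbor of $z_j$ in $B_{j-1}$ gives an induced path on $j+1\le2m-1$ vertices, and its vertex set is affordable. In either case $B_j:=\beta(\{z_1,\ldots,z_j\})$ is defined, and it is a component of $B_{j-1}\setminus N(z_j)$. Since $B_{j-1}$ is connected and contains a neighbor of $z_j$, some $z_{j+1}\in V(B_{j-1})\cap N(z_j)$ has a neighbor in $B_j$. The path $z_1\ldots z_{j+1}$ is induced because $B_{j-1}$ is anticomplete to $\{z_1,\ldots,z_{j-1}\}$. This completes the construction.

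Let $B:=B_{2m-1}$, and let $D$ be a deep subgraph contained in $B$. In the connected graph $G[V(B)\cup\{z_{2m}\}]$, take a shortest path from $z_{2m}$ to $V(D)$ and delete its last vertex. We obtain an induced path $Q$ from $z_{2m}$ to a vertex $u$, possibly with $u=z_{2m}$. The path $Q$ avoids $D$, and $u$ is its only vertex with a neighbor in $D$. Since $D$ is deep, $Q$ extends at $u$ by $2m$ vertices of $D$ to an induced path $Q'$.

Every vertex of $Q'$ other than $z_{2m}$ lies in $B$, which is anticomplete to $\{z_1,\ldots,z_{2m-1}\}$. Hence $z_1\ldots z_{2m-1}$ followed by $Q'$ is an induced path on at least $4m$ vertices. This contradicts the assumption that $G$ is $P_{4m}$-free.
\end{proof}

\section{Sharpness}\label{s:tight}

We use three known results. The first is Ryan's strengthening of the OpenAI construction, as stated in~\cite{OPW26}.

\begin{thm}[\cite{Ryan26}]\label{t:Ryan}
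For every $\varepsilon>0$ there is a graph $G$ with $\alpha(G)=2$ and $\chi(G)\ge(\frac32-\varepsilon)h(G)$.
\end{thm}

\begin{thm}[Gallai~\cite{Gal63}]\label{t:Gallai}
If $H$ is vertex-critical and its complement is connected, then $\vv(H)\ge2\chi(H)-1$.
\end{thm}

\begin{thm}[Plummer, Stiebitz and Toft~\cite{PST03}]\label{t:PST}
If $\alpha(H)=2$, then $\vv(H)+\omega(H)\le3h(H)$.
\end{thm}

\begin{prop}\label{p:tight}
For every integer $a\ge1$ and every $\delta>0$, there is a $P_5$-free graph $G$ with $\alpha(G)=a$ and $\vv(G)\ge(\lfloor3a/2\rfloor-\delta)h(G)$.
\end{prop}
\begin{proof}
Let $\varepsilon:=\min\{\frac14,\frac{\delta}{2a}\}$. In the graph given by Theorem~\ref{t:Ryan}, take a minimal non-empty induced subgraph $H$ with $\chi(H)\ge(\frac32-\varepsilon)h(H)$. Write $h:=h(H)$. As $\chi(H)>h\ge1$, the graph $H$ is neither complete nor edgeless. So $\alpha(H)=2$ and $\omega(H)\ge2$.

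By minimality, $H$ is vertex-critical. Its complement is connected, since under complete joins the chromatic number is additive and the Hadwiger number is superadditive. Theorems~\ref{t:Gallai} and~\ref{t:PST} now give
$$(3-2\varepsilon)h-1\le\vv(H)\le3h-2.$$
Hence $2\varepsilon h\ge1$, and so $\vv(H)\ge(3-4\varepsilon)h$.

Let $G$ be the disjoint union of $\lfloor a/2\rfloor$ copies of $H$, together with one copy of $K_h$ if $a$ is odd. Every component of $G$ has independence number at most two, so $G$ is $P_5$-free. Moreover $\alpha(G)=a$, $h(G)=h$, and $\vv(G)\ge(\lfloor3a/2\rfloor-2a\varepsilon)h\ge(\lfloor3a/2\rfloor-\delta)h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK11} J.~Balogh and A.~V. Kostochka. Large minors in graphs with given independence number. \emph{Discrete Math.}, 311:2203--2215, 2011.

\bibitem{CF10} M.~Chudnovsky and A.~O. Fradkin. An approximate version of Hadwiger's conjecture for claw-free graphs. \emph{J. Graph Theory}, 63:259--278, 2010.

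\bibitem{DP} M.~Delcourt and L.~Postle. Reducing Linear Hadwiger's Conjecture to coloring small graphs. arXiv:2108.01633, 2021.

\bibitem{DM82} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability number. \emph{Ann. Discrete Math.}, 13:71--73, 1982.

\bibitem{Fox10} J.~Fox. Complete minors and independence number. \emph{SIAM J. Discrete Math.}, 24:1313--1321, 2010.

\bibitem{Gal63} T.~Gallai. Kritische Graphen II. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:373--395, 1963.

\bibitem{Gya87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{Had43} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{KPT05} K.~Kawarabayashi, M.~D. Plummer, and B.~Toft. Improvements of the theorem of Duchet and Meyniel on Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 95:152--167, 2005.

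\bibitem{KS07} K.~Kawarabayashi and Z.-X. Song. Independence number and clique minors. \emph{J. Graph Theory}, 56:219--226, 2007.

\bibitem{KWY26} K.~Kawarabayashi, D.~R. Wood, and J.~H. Yip. Independence number and odd dominating models. arXiv:2611.11205, 2026.

\bibitem{Nor26} S.~Norin. Preprint, arXiv:2612.26943, 2026.

\bibitem{NS26} S.~Norin and R.~Steiner. A proof of the linear Hadwiger conjecture. arXiv:2610.05291, 2026.

\bibitem{OAI26} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OPW26} S.~Oum, L.~Postle, and D.~R. Wood. Every $K_{t+1}$-minor-free graph is $30t$-colourable. arXiv:2612.07294, 2026.

\bibitem{PST03} M.~D. Plummer, M.~Stiebitz, and B.~Toft. On a special case of Hadwiger's conjecture. \emph{Discuss. Math. Graph Theory}, 23:333--363, 2003.

\bibitem{Ryan26} Ryan. Modification of the construction in~\cite{OAI26}, 2026; cited here as reported in~\cite{OPW26,Wood26}.

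\bibitem{Ste24} R.~Steiner. Coloring hypergraphs with excluded minors. \emph{European J. Combin.}, 120, 2024.

\bibitem{Wood26} D.~R. Wood. Hadwiger's Conjecture and chordal partitions. arXiv:2612.31855, 2026.

\end{thebibliography}

\end{document}
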